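# Factorial Difference-in-Differences without Factorial Parallel Trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an event reaches every unit, a difference-in-differences comparison across levels of a baseline factor $G$ measures causal moderation under the factorial parallel trends assumption of Xu, Zhao and Ding. That assumption generally fails if unobserved traits related to $G$ shape the response to the event. We identify causal moderation in the presence of such traits, from the same two-group, two-period panel. Suppose that $G$ satisfies rank similarity and that its log odds are an unknown additive function of the pre- and post-event potential outcomes. For outcome distributions with finite total dependence, we give a necessary and sufficient condition for identification and a closed-form formula. The formula also recovers the effect of $G$ under exposure, with no exclusion restriction. For generic smooth outcome distributions, we then remove the logistic link, additivity, rank similarity, and finite dependence. It suffices that the selection rule and the effect of $G$ be finite superpositions of smooth functions of fewer variables. Finally, in the additive model we determine exactly when regular root-$n$ estimation is possible and construct an efficient estimator.

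*Keywords:* causal moderation, local dependence function, panel data, rank similarity, unmeasured confounding

## 1 Introduction

Many panel studies ask whether a preexisting characteristic softened a shock that no unit escaped. Xu, Zhao and Ding (2026) formalize this design as factorial difference-in-differences (FDID). In their running example, the baseline factor $G$ is a county's social capital, the event is China's Great Famine, and the outcome is mortality. Under no anticipation and canonical parallel trends, the difference-in-differences (DID) estimand describes how the famine's effect differed between groups of counties; see also Shahn (2023). Their main result adds *factorial parallel trends* and concludes that the same estimand is causal moderation, the change in the famine's effect that an intervention on social capital would produce.

Factorial parallel trends is untestable, and it is easy to doubt. Counties with more social capital may also have been richer, and wealth may matter for mortality mainly during a famine. Adjusting for pre-event mortality does not solve the problem, because social capital has already affected that outcome.

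This paper identifies causal moderation without the assumption. We use information that DID discards, namely the dependence between a unit's outcomes over time. Selection that is additive on the log-odds scale can distort the marginal distributions arbitrarily, but it leaves the odds ratios between periods unchanged. A rank-preserving causal effect moves those odds ratios to new outcome values. We therefore rank an outcome by the share of dependence, rather than of probability, that lies below it. Matching these *dependence ranks* across groups recovers the effect of $G$ in each period.

We make three contributions. First, under finite total dependence we characterize when this model identifies causal moderation (Proposition 1). Its restriction on confounding is the weakest in a natural class, and we bound the error when it fails (Proposition 2). Second, for generic outcome distributions, identification persists under unknown links, nonadditive selection, and effects that reorder units (Proposition 3). Third, we give a necessary and sufficient condition for regular root-$n$ estimation, together with an efficient estimator (Proposition 4). Our assumptions replace factorial parallel trends and are not implied by it. Remark 1 shows that any point-identified correction to DID must make such an exchange.

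The closest work on causal moderation assumes that groups are comparable given observed covariates (Bansak, 2021; Xu, Zhao and Ding, 2026; Zhang, Qin and Xu, 2026). Alternatives to parallel trends typically use a period in which the treatment has no effect (Athey and Imbens, 2006; Park and Tchetgen Tchetgen, 2022; Ishimaru, 2026) or a treatment that varies over time (Chen, 2026). A baseline factor offers neither. Zhou et al. (2024) let the treatment affect every outcome, but their nonparametric result requires three outcomes that are independent given a categorical confounder. Our ingredients also have precedents. Rank similarity is from Chernozhukov and Hansen (2005). Hirano et al. (2001) use additive selection to model attrition and identify it with a refreshment sample. The local dependence function and its invariance to separable reweighting are due to Holland and Wang (1987), and our formula has the form of the quantile map of Athey and Imbens (2006). To our knowledge, dependence ranks and the resulting identification theory are new.

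Section 2 gives the setting, and Section 3 the main identification result. Section 4 treats general selection rules and effects, Section 5 estimation, and Section 6 further extensions. Section 7 works through an example, and Section 8 concludes. Proofs are in the Supplementary Materials.

## 2 Setting and Estimands

### 2.1 Observed data and potential outcomes

Units are independent draws from a population, and we suppress their index. We observe $G\in\{0,1\}$, with $\pi_g=\mathbb P(G=g)>0$, and outcomes $Y=(Y_1,\dots,Y_T)$, where $T\ge2$. The event occurs between periods $\mathrm{pre}=T-1$ and $\mathrm{post}=T$. The leading case is $T=2$.

Let $Y_t(g,z)$ be the potential outcome at factor level $g$ and exposure level $z$. All potential outcomes are integrable. Write $Y(g)=(Y_t(g,1))_{t\le T}$, and let $\Delta$ denote the post-minus-pre difference.

**Assumption 1 (Universal exposure and no anticipation).** $Y=Y(G)$, and $Y_t(g,0)=Y_t(g,1)$ for $t<T$ and $g=0,1$.

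A parameter is *identified* at an observed distribution if it has the same value under all joint laws of $G$ and the potential outcomes that satisfy the stated assumptions and generate that distribution.

### 2.2 Estimands

Let $\beta_t=\mathbb E[Y_t(1,1)-Y_t(0,1)]$. The DID estimand, causal moderation, and the effect of $G$ under exposure are
$$
\begin{aligned}
\tau_{\rm did}&=\mathbb E[\Delta Y\mid G=1]-\mathbb E[\Delta Y\mid G=0],\\
\tau_{\rm cm}&=\mathbb E[Y_{\rm post}(1,1)-Y_{\rm post}(1,0)-Y_{\rm post}(0,1)+Y_{\rm post}(0,0)],\\
\tau_{G\mid Z=1}&=\beta_{\rm post}.
\end{aligned}
$$
Xu, Zhao and Ding (2026, Proposition 3) obtain $\tau_{\rm did}=\tau_{\rm cm}$ from Assumption 1 and canonical and factorial parallel trends:
$$
\mathbb E[\Delta Y(1,0)\mid G=1]=\mathbb E[\Delta Y(0,0)\mid G=0],\tag{PT}
$$
$$
\mathbb E[\Delta Y(g,z)\mid G]=\mathbb E[\Delta Y(g,z)]\quad(g,z=0,1).\tag{FPT}
$$
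For $\tau_{G\mid Z=1}$ they also require that $G$ have no average effect absent the event. We retain only the following consequence of (PT) and (FPT).

**Assumption 2 (Stable effect absent the event).** $\mathbb E[\Delta Y(1,0)]=\mathbb E[\Delta Y(0,0)]$.

Some such condition is needed, since $Y_{\rm post}(g,0)$ is never observed. Assumptions 1–2 give $\mathbb E[Y_{\rm post}(1,0)-Y_{\rm post}(0,0)]=\beta_{\rm pre}$, and hence
$$
\tau_{\rm cm}=\beta_{\rm post}-\beta_{\rm pre}.\tag{1}
$$

**Remark 1.** Every observed distribution is compatible with Assumption 1, (PT), and (FPT). To see this, put $m_g=\mathbb E[Y\mid G=g]$, $Y(g)=Y-m_G+m_g$, and $Y_{\rm post}(g,0)=Y_{\rm pre}(g,1)$. Thus, if logically weaker assumptions identify $\tau_{\rm cm}$, they identify it as $\tau_{\rm did}$. Correcting a bias in DID requires different assumptions.

## 3 Identification

### 3.1 Identification by dependence ranks

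Except in Section 4, we suppose that, given $G=g$, the vector $Y$ takes values in an open box $I_g=\prod_tI_{gt}$, possibly unbounded. It has there a positive continuous density $f_g=\exp\ell_g$ with a continuous mixed derivative
$$
\gamma_g=\partial_1\cdots\partial_T\,\ell_g .
$$
We need this derivative only in the following sense: for each compact box $Q\subset I_g$, the alternating sum $\square_Q\ell_g$ of $\ell_g$ over the vertices of $Q$ equals $\int_Q\gamma_g$. When $T=2$, this sum is a log odds ratio.

**Assumption 3 (Rank similarity).** For each $t$, $Y_t(0,1)\in I_{0t}$ almost surely, and there is an increasing $C^1$ diffeomorphism $h_t:I_{0t}\to I_{1t}$ such that $Y_t(1,1)$ and $h_t(Y_t(0,1))$ have the same conditional distribution given $G$.

The maps $h_t$ are unknown and unrelated across periods. We call $H(u)=(h_t(u_t))_{t\le T}$ a *coordinatewise map* and write $J_H=\prod_th_t'$. Define
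$$
U=Y\ \text{ if }G=0,\qquad U=H^{-1}(Y)\ \text{ if }G=1.\tag{2}
$$
Under rank invariance, meaning $Y(1)=H(Y(0))$, the vector $U$ is $Y(0)$ and acts as an unobserved confounder. Let $\lambda(u)$ be the continuous version of $\operatorname{logit}\mathbb P(G=1\mid U=u)$. Call a function *separable* if it is a sum of functions that each omit a coordinate.

**Assumption 4 (Separable confounding).** The function $\lambda$ is separable.

With two periods, this says $\lambda(u)=a(u_{\rm pre})+b(u_{\rm post})$ for unknown $a$ and $b$. There is no bound on the strength of confounding. The assumption permits selection on baseline levels, on outcomes under the event, and on the trend $u_{\rm post}-u_{\rm pre}$. Under rank invariance it also permits selection on the unit's own gains $h_t(u_t)-u_t$. With more periods, it excludes only the interaction of all $T$ coordinates.

**Definition 1 (Dependence ranks).** The *total dependence* in group $g$ is $M_g=\int_{I_g}|\gamma_g|$. If $0<M_g<\infty$, set
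$$
R_{gt}(y)=\frac1{M_g}\int_{I_g}1_{\{u_t\le y\}}\,|\gamma_g(u)|\,du .
$$
A unit's *dependence rank* in period $t$ is $V_t=R_{Gt}(Y_t)$. Period $t$ is *informative* if there is no nonempty open interval $J\subset I_{0t}$ such that $\gamma_0$ vanishes on $\{u\in I_0:u_t\in J\}$.

All these objects are determined by the observed distribution. When $T=2$, the pre-period is informative unless the law of $Y_{\rm post}$ given $Y_{\rm pre}=y$ and $G=0$ is constant over an interval of $y$. Total dependence is finite whenever the copula density is positive and smooth on the closed unit cube.

For a coordinatewise map $H$, define
$$
\beta_t(H)=\pi_0\mathbb E[h_t(Y_t)-Y_t\mid G=0]+\pi_1\mathbb E[Y_t-h_t^{-1}(Y_t)\mid G=1].\tag{3}
$$
Let $\mathcal H$ be the set of coordinatewise maps for which these expectations are finite and
$$
(\gamma_1\circ H)\,J_H=\gamma_0 .\tag{4}
$$
Proposition 1 is our main result.

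**Proposition 1.** Suppose Assumptions 1–4 hold.

(i) The sharp identified set for $(\beta_t)_{t\le T}$ is $\{(\beta_t(H))_{t\le T}:H\in\mathcal H\}$.

(ii) $M_0=M_1$. If this value is positive and finite, then $R_{1t}\circ h_t=R_{0t}$ for every $t$.

(iii) Suppose $M_0<\infty$. Then $\tau_{G\mid Z=1}$ is identified if and only if the post-period is informative, and $\tau_{\rm cm}$ is identified if and only if the pre- and post-periods are both informative. In these cases, respectively,
$$
\tau_{G\mid Z=1}=\mathbb E\big[R_{1,\rm post}^{-1}(V_{\rm post})-R_{0,\rm post}^{-1}(V_{\rm post})\big]
$$
and $\tau_{\rm cm}=\tau_{\rm rank}$, where
$$
\tau_{\rm rank}=\mathbb E\big[R_{1,\rm post}^{-1}(V_{\rm post})-R_{0,\rm post}^{-1}(V_{\rm post})\big]-\mathbb E\big[R_{1,\rm pre}^{-1}(V_{\rm pre})-R_{0,\rm pre}^{-1}(V_{\rm pre})\big].\tag{5}
$$

Formula (5) is a difference in differences taken at fixed dependence ranks. It requires neither (PT), (FPT), nor an exclusion restriction. The model is also refutable: the groups must have equal total dependence, and when every period is informative and $M_0<\infty$, the maps $R_{1t}^{-1}\circ R_{0t}$ must satisfy (4) at every point.

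**Remark 2.** Part (iii) is false without finite total dependence. If both groups are bivariate normal with positive correlations, each $\gamma_g$ is a positive constant. Then $\mathcal H$ contains affine maps with arbitrary intercepts, and the identified set for $\tau_{\rm cm}$ is $\mathbb R$. This is a version of Lord's (1967) paradox. Section 4 shows that such failures are nongeneric.

### 3.2 The role of separable confounding

Without a restriction on $\lambda$, every coordinatewise map with finite expectations in (3) is compatible with the data (Lemma A1). We next ask how much Assumption 4 can be relaxed. Call a class of functions on $I_0$ *scale-free* if it is closed under composition with coordinatewise maps of $I_0$ onto itself.

**Proposition 2.**

(i) A scale-free linear space of continuous functions on $I_0$ either consists of separable functions or is dense in $C(I_0)$ under locally uniform convergence.

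(ii) Suppose Assumptions 1–3 hold and $0<M_0,M_1<\infty$. Let $\epsilon=\int_{I_0}|\partial_1\cdots\partial_T\lambda|$ and $M=\max(M_0,M_1)$. Then
$$
|M_1-M_0|\le\epsilon,\qquad \sup_y|R_{1t}(h_t(y))-R_{0t}(y)|\le\epsilon/M .
$$
If $R_{gt}(y')-R_{gt}(y)\ge c(y'-y)$ for some $c>0$, all $y<y'$ in $I_{gt}$, both groups, and $t=\mathrm{pre},\mathrm{post}$, then $|\tau_{\rm rank}-\tau_{\rm cm}|\le2\epsilon/(cM)$.

By (i), Assumption 4 is the weakest nonvacuous restriction on the log odds that is linear, closed, and scale-free. By (ii), the error in (5) is controlled by the interaction in the selection rule alone, however large its main effects are.

## 4 Extension to General Selection Rules and Effects

Proposition 1 relies on the logistic link, on rank similarity, and on finite total dependence. For generic outcome distributions, all three can be removed, along with separability.

**Definition 2 (Superpositions).** Let $\mathcal S$ be the smallest class of functions on an open box $I_0\subset\mathbb R^T$ that contains the coordinates, is closed under addition, and has the following property. If $s_1,\dots,s_{T-1}\in\mathcal S$ and $F$ is a $C^\infty$ function on an open set containing the range of $(s_1,\dots,s_{T-1})$, then $F(s_1,\dots,s_{T-1})\in\mathcal S$.

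Even for $T=2$, this class contains all polynomials, all smooth additive index models with unknown links, and all finite neural networks with unknown smooth activation functions.

**Assumption 5 (Superposition structure).** The vector $Y(0)$ takes values in an open box $I_0$ and has a positive density there. The function $\operatorname{logit}\mathbb P(G=1\mid Y(0)=\cdot)$ belongs to $\mathcal S$. There is a smooth diffeomorphism $H$ of $I_0$ onto an open set, with components in $\mathcal S$, such that $Y(1)$ and $H(Y(0))$ have the same conditional distribution given $G$.

Here $H$ need not be coordinatewise. The effect of $G$ during the event may depend on both potential outcomes and may reorder units. The number and arrangement of the functions in each superposition are unknown.

To make "generic" precise, fix any positive smooth density $f^\circ$ on $I_0$ and any $\epsilon>0$. For multi-indices $\alpha\in\mathbb N_0^T$, draw $\theta_\alpha$ independently and uniformly from $[-\epsilon/\alpha!,\epsilon/\alpha!]$. With $v(u)=(\tanh u_t)_{t\le T}$, set
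$$
f_\theta(u)\propto f^\circ(u)\exp\Big\{\sum_\alpha\theta_\alpha v(u)^\alpha\Big\}.
$$
The exponent is smooth and at most $\epsilon e^T$ in absolute value.

**Proposition 3.** For almost every $\theta$, the following holds. Whenever Assumptions 1, 2, and 5 hold and $Y(0)$ has density $f_\theta$, the map $H$ and the estimands $\tau_{\rm cm}$ and $\tau_{G\mid Z=1}$ are identified under those assumptions.

One exceptional null set serves for all selection rules and effect maps. The researcher need not know $f^\circ$ or $\theta$, and competing explanations of the data need not be generic. The proof combines the counting of Taylor coefficients associated with Hilbert's (1902) thirteenth problem with a transversality argument in the spirit of Hunt, Sauer and Yorke (1992). Proposition 3 concerns identification only, and we claim no estimation rate over so large a class.

## 5 Estimation

We return to Assumptions 1–4. Formula (5) involves derivatives of densities, which suggests slow convergence. The overidentifying restriction (4) usually restores the root-$n$ rate.

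**Assumption 6 (Smoothness).** $T=2$ and $I_0=I_1=(0,1)^2$. Each $\ell_g$ is $C^2$ on $[0,1]^2$, and $\gamma_g$ does not vanish identically on any segment $\{u\in[0,1]^2:u_t=y\}$ with $y\in[0,1]$.

Inner products and norms below are those of Lebesgue $L^2$ spaces. Let $P$ be the orthogonal projection of $L^2([0,1]^2)$ onto the complement of the additive functions. For $\delta=(\delta_1,\delta_2)\in L^2[0,1]\times L^2[0,1]$, define
$$
B\delta=P\Big[\sum_{t=1}^2\delta_t(u_t)\,(\partial_t\ell_1)(H(u))\Big],\qquad w=(-w_1,w_2),\qquad w_t=\pi_0f_{0t}+\pi_1f_{1t}\circ h_t,
$$
where $f_{gt}$ is the density of $Y_t$ given $G=g$. To first order, perturbing $H$ by $\delta$ violates separability by $B\delta$ and changes causal moderation by $\langle w,\delta\rangle$. The relevant condition is therefore
$$
B\delta=0\ \Longrightarrow\ \langle w,\delta\rangle=0,\tag{6}
$$
an instance of the differentiability criterion of van der Vaart (1991).

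Put $k_0=\pi_0f_0$, $k_1=\pi_1(f_1\circ H)J_H$, and $\omega=1/k_0+1/k_1$. Under (6), the equations $P\chi=\chi$ and $B^*\chi=w$ have a solution (Lemma A2). Let $\chi$ be the solution that minimizes $\int\chi^2\omega$, and define
$$
D=\{h_2(U_2)-U_2\}-\{h_1(U_1)-U_1\},\qquad \sigma^2=\operatorname{var}(D)+\int\chi^2\omega .
$$

Our estimator is a one-step estimator with cross-fitting (Chernozhukov et al., 2018). Split the sample into halves and proceed as follows.

1. On one half, estimate $\pi_g$ by the sample proportion and $\ell_g$ by some $\hat\ell_g$. Form $\hat h_t=\hat R_{1t}^{-1}\circ\hat R_{0t}$ and the plug-in versions of $U$, $D$, $B$, $w$, $k_g$, and $\omega$.
2. Let $\hat\chi$ minimize $\|\hat B^*x-\hat w\|^2+n^{-1/2}\int x^2\hat\omega$ over functions $x$ with $Px=x$.
3. For each unit in the other half, compute
$$
\hat\psi=\hat D-\langle\hat\chi,\hat\ell_1\circ\hat H-\hat\ell_0\rangle+\hat\chi(\hat U)\Big\{\frac{1-G}{\hat k_0(\hat U)}-\frac{G}{\hat k_1(\hat U)}\Big\}.
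$$
4. Exchange the halves, and let $\hat\tau_{\rm cm}$ be the average of all $n$ values of $\hat\psi$.

**Proposition 4.** Suppose Assumptions 1–4 and 6 hold.

(i) If (6) holds and $\|\hat\ell_g-\ell_g\|_{C^2}=o_p(n^{-1/4})$ for $g=0,1$, then $\sqrt n(\hat\tau_{\rm cm}-\tau_{\rm cm})\to N(0,\sigma^2)$ in distribution. The sample variance of the $\hat\psi$ is consistent for $\sigma^2$. No estimator that is regular under Assumptions 1–4 has smaller asymptotic variance.

(ii) If (6) fails, the semiparametric variance bound for $\tau_{\rm cm}$ under Assumptions 1–4 is infinite.

(iii) Whether $B$ is injective depends only on $\ell_0$. Let $q(u)=u_1u_2+u_1^2u_2^3$. For every $\ell_0$ and almost every real $\theta$, replacing $\ell_0$ by $\ell_0+\theta q$ makes $B$ injective, so that (6) holds.

For Hölder densities of order $s$, the usual uniform rate for second derivatives is $(\log n/n)^{(s-2)/(2s+2)}$. This meets the requirement in (i) when $s>5$.

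## 6 Other Extensions

### 6.1 Unrestricted heterogeneity after the event

A second pre-event period lets us drop all rank and continuity restrictions on the post-event outcome. Let $U^-=(Y_t(0,1))_{t<T}$, and let $V^-$ be the dependence ranks computed from $(Y_t)_{t<T}$ alone.

**Corollary 1.** Let $T\ge3$ and suppose Assumptions 1–2 hold. Suppose the pre-event outcome vector satisfies the density conditions of Section 3.1, Assumption 3 with rank invariance, and Assumption 4. Suppose also that its total dependence is finite and each of its periods is informative. If $\mathbb E[\Delta Y(g,1)\mid G,U^-]=\mathbb E[\Delta Y(g,1)\mid U^-]$ for $g=0,1$, then
$$
\tau_{\rm cm}=\mathbb E\big\{\mathbb E[\Delta Y\mid G=1,V^-]-\mathbb E[\Delta Y\mid G=0,V^-]\big\}.
$$

This is the covariate-adjusted formula of Xu, Zhao and Ding (2026, Corollary 1), but the variable that makes trends comparable is now unobserved.

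### 6.2 Covariates and a general baseline factor

Proposition 1 applies within levels of observed covariates. It also applies to a discrete or continuous $G$. Fix a reference level $g_0$. Suppose that $Y_t(g,1)$ is distributed as $h_{gt}(Y_t(g_0,1))$ given each value of $G$, and set $U_t=h_{Gt}^{-1}(Y_t)$. Suppose also that the log ratio of the densities of $U$ given $G=g$ and given $G=g_0$ is separable. With finite total dependence and period $t$ informative, Proposition 1(ii) for the pair $(g_0,g)$ gives $h_{gt}=R_{gt}^{-1}\circ R_{g_0t}$. Hence $\mathbb E[Y_t(g,1)]=\mathbb E[R_{gt}^{-1}(V_t)]$ for every $g$.

## 7 Illustration

Let $T=2$, and let $U=Y(0)$ have density proportional to
$$
\exp\{q(u)+(2g-1)\kappa(u_2-u_1)\}\quad\text{on }(0,1)^2,\text{ given }G=g.
$$
Set $Y(1)=H(U)$ with $h_1(y)=y$ and $h_2(y)=(y+y^2)/2$. Absent the event, outcomes stay at their pre-event values. Then (PT) and Assumptions 1–4 hold, and
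$$
\tau_{\rm cm}=-\tfrac12\mathbb E[U_2(1-U_2)]<0 .
$$
In fact, $G$ lowers the event's effect for every unit. Yet as $\kappa\to\infty$, the groups $G=1$ and $G=0$ concentrate at $(0,1)$ and $(1,0)$, so $\tau_{\rm did}\to2$. DID has the wrong sign and approaches its largest possible value.

The dependence ranks do not involve $\kappa$. We have $\gamma_0=1+6u_1u_2^2$, $R_{01}(y)=(y+y^2)/2$, and $R_{02}(y)=(y+y^3)/2$, and (5) returns $\tau_{\rm cm}$ for every $\kappa$. The proof of Proposition 4(iii) shows that $B$ is injective here.

## 8 Recommendations for Applied Researchers

First, the choice between $\tau_{\rm did}$ and $\tau_{\rm rank}$ should rest on the suspected form of confounding. DID accommodates confounders that shift both periods equally. Dependence ranks accommodate confounders that alter the response to the event, at the price of structure on effects and selection. Table 1 lists the alternatives.

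**Table 1.** Routes to causal moderation, each under Assumption 1.

| Result | Further assumptions | Identified |
|---|---|---|
| Xu, Zhao and Ding (2026) | (PT), (FPT) | $\tau_{\rm cm}$ |
| Proposition 1 | Assumptions 2–4, finite dependence, informative periods | $\tau_{\rm cm}$, $\tau_{G\mid Z=1}$ |
| Proposition 3 | Assumptions 2 and 5, generic density | $\tau_{\rm cm}$, $\tau_{G\mid Z=1}$ |
| Corollary 1 | Assumption 2, pre-event structure, parallel trends given $U^-$ | $\tau_{\rm cm}$ |

Second, researchers who use (5) should check (4) and report the bound in Proposition 2(ii) over a range of $\epsilon$. Passing this check does not prove the model.

Third, the method needs unit-level panels large enough to estimate a joint density. Remark 2 warns that it may be imprecise when the dependence is close to Gaussian. We have not studied its finite-sample behavior.

---

# Supplementary Materials

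## A1 Proofs

### A1.1 A lemma

**Lemma A1.** Let $H:I_0\to I_1$ be any coordinatewise map, and define $U$ by (2).

(i) The log odds $\lambda$ have mixed derivative $(\gamma_1\circ H)J_H-\gamma_0$. They are separable if and only if (4) holds.

(ii) If the expectations in (3) are finite, some joint law generates the observed distribution and satisfies (PT) and Assumptions 1–3 with this $H$.

*Proof.* (i) Bayes' rule and a change of variables give
$$
\lambda=\log(\pi_1/\pi_0)+\ell_1\circ H+\sum_t\log h_t'-\ell_0 .
$$
The operator $\square_Q$ annihilates every function that omits a coordinate. Since $T\ge2$, it annihilates each $\log h_t'$. The image $H(Q)$ is a box, so
$$
\square_Q(\ell_1\circ H)=\square_{H(Q)}\ell_1=\int_{H(Q)}\gamma_1=\int_Q(\gamma_1\circ H)J_H .
$$
This gives the mixed derivative. If $\lambda$ is separable, then $\square_Q\lambda=0$ for all $Q$, and (4) follows by continuity. Conversely, assume (4) and fix $u^0\in I_0$. The alternating sum of $\lambda$ over the box with opposite vertices $u^0$ and $u$ is zero. Every term except $\lambda(u)$ omits a coordinate of $u$, so $\lambda$ is separable.

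(ii) Take $Y(0)=U$ and $Y(1)=H(U)$. Put $Y_t(g,0)=Y_t(g,1)$ for $t<T$ and $Y_{\rm post}(g,0)=Y_{\rm pre}(g,1)$. ∎

### A1.2 Proofs of the results in Section 3

*Proof of Proposition 1.* (i) By Assumption 3, $Y_t(1,1)$ is distributed as $h_t(Y_t)$ given $G=0$, and $Y_t(0,1)$ is distributed as $h_t^{-1}(Y_t)$ given $G=1$. Thus $\beta_t=\beta_t(H)$. Lemma A1 shows that the true map lies in $\mathcal H$ and that every member of $\mathcal H$ arises from a law satisfying Assumptions 1–4.

(ii) Take absolute values in (4) and integrate over $\{u_t\le y\}$:
$$
\int_{I_0}1_{\{u_t\le y\}}|\gamma_0|=\int_{I_1}1_{\{u_t\le h_t(y)\}}|\gamma_1| .
$$
Letting $y$ increase to the endpoint of $I_{0t}$ gives $M_0=M_1$. Dividing by this value gives the second claim.

(iii) Suppose period $t$ is informative. Since $\gamma_0$ is continuous, $M_0>0$ and $R_{0t}$ is an increasing bijection onto $(0,1)$. By (ii), so is $R_{1t}$, and every member of $\mathcal H$ has $h_t=R_{1t}^{-1}\circ R_{0t}$. Substitution in (3) yields $\beta_t=\mathbb E[R_{1t}^{-1}(V_t)-R_{0t}^{-1}(V_t)]$. With (1), this proves sufficiency and both formulas.

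Suppose instead that $\gamma_0$ vanishes on $\{u_t\in J\}$. Choose a smooth, nonzero $b\ge0$ with compact support in $J$ and $|b'|<1$. Let $\Phi$ replace $u_t$ by $u_t+b(u_t)$ and fix the other coordinates. It maps $\{u_t\in J\}$ onto itself and is the identity elsewhere, so $(\gamma_0\circ\Phi)J_\Phi=\gamma_0$. Hence $\tilde H=H\circ\Phi$ satisfies (4). The changes to $h_t$ and $h_t^{-1}$ are bounded, so $\tilde H\in\mathcal H$.

Now $\tilde h_t\ge h_t$, strictly on an open set, and $\tilde h_t^{-1}\le h_t^{-1}$. Therefore $\beta_t(\tilde H)>\beta_t(H)$, while the other periods are unchanged. Taking $t=\mathrm{pre}$ or $t=\mathrm{post}$ proves necessity. ∎

*Proof of Proposition 2.* (i) After a coordinatewise change of variables, we may take $I_0=\mathbb R^T$. Suppose the space contains a nonseparable $\lambda$. As in Lemma A1, $c=\square_Q\lambda\ne0$ for some $Q=\prod_t[a_t,b_t]$. Let $\nu$ be a compactly supported finite signed measure that annihilates the space. By the Hahn–Banach and Riesz theorems, it suffices to show that $\nu=0$.

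Fix $s\in\mathbb R^T$ and a smooth nondecreasing function $k$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The increasing diffeomorphisms
$$
y\mapsto a_t+y/j,\qquad y\mapsto a_t+y/j+(b_t-a_t)\,k(j(y-s_t))
$$
converge pointwise as $j\to\infty$, boundedly on compact sets. Their limits are the constant $a_t$ and the step $a_t+(b_t-a_t)1_{\{y>s_t\}}$. For $A\subset\{1,\dots,T\}$, let $\Phi_A$ use the step in the coordinates in $A$ and the constant in the others. Dominated convergence gives $\int\lambda\circ\Phi_A\,d\nu=0$. Moreover,
$$
\sum_A(-1)^{T-|A|}\lambda(\Phi_A(u))=c\prod_t1_{\{u_t>s_t\}} .
$$
Thus $\nu$ vanishes on every upper orthant, and $\nu=0$.

(ii) Put $d=|\gamma_1\circ H|J_H-|\gamma_0|$. Then $\int d=M_1-M_0$, and $\int|d|\le\epsilon$ by Lemma A1. Let $a$ and $b$ be the integrals of $d$ over $\{u_t\le y\}$ and $\{u_t>y\}$. With $r_0=R_{0t}(y)$ and $r_1=R_{1t}(h_t(y))$, we have $M_1r_1-M_0r_0=a$ and $M_1-M_0=a+b$. Therefore
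$$
M_1(r_1-r_0)=(1-r_0)a-r_0b,\qquad M_0(r_1-r_0)=(1-r_1)a-r_1b .
$$
Both right sides are at most $|a|+|b|\le\epsilon$ in absolute value.

Under the slope condition, $h_t$ is consequently within $\epsilon/(cM)$ of $R_{1t}^{-1}\circ R_{0t}$, and the same holds for their inverses. Equations (3) and (1) give the last bound. ∎

### A1.3 Proof of the result in Section 4

*Proof of Proposition 3.* The $m$-jet of a function at a point is the vector of its Taylor coefficients of order at most $m$.

*Step 1: an equation for a competing explanation.* Let $(f_\theta,\lambda,H)$ and $(\tilde f,\tilde\lambda,\tilde H)$ satisfy Assumption 5 and generate the same observed distribution. They share the box $I_0$, which is determined by the law of $Y$ given $G=0$. The open sets $H(I_0)$ and $\tilde H(I_0)$ agree up to a null set. Hence $\Phi=H^{-1}\circ\tilde H$ is defined on an open set $O$ of full measure in $I_0$.

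Write $\ell=\log f_\theta$ and $p=e^\lambda/(1+e^\lambda)$, and let $J$ denote Jacobian determinants. Almost everywhere,
$$
\pi_0f_0=f_\theta(1-p),\qquad \pi_1(f_1\circ H)|J_H|=f_\theta p,\qquad e^{\tilde\lambda}=\frac{\pi_1(f_1\circ\tilde H)|J_{\tilde H}|}{\pi_0f_0}.
$$
By continuity, the following holds everywhere on $O$:
$$
\ell-\ell\circ\Phi=W,\qquad W=(\log p)\circ\Phi+\log|J_\Phi|-\log(1-p)-\tilde\lambda .\tag{A1}
$$
If $\Phi$ is the identity on $O$, then $\tilde H=H$. It remains to show that, for almost every $\theta$, (A1) cannot hold near a point $z$ with $z'=\Phi(z)\ne z$.

*Step 2: counting parameters.* Each member of $\mathcal S$ is described by a finite tree whose leaves are coordinates and whose other nodes are sums or smooth functions of $T-1$ variables. There are countably many choices of tree shapes for $\lambda$, $\tilde\lambda$, and the components of $H$ and $\tilde H$. Fix one choice, with $s$ function nodes in total.

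The $m$-jets of $\Phi$ and $W$ at $z$ are determined by $z'$ and the $(m+1)$-jets of $\tilde H,\tilde\lambda,\lambda$ at $z$ and of $H,\lambda$ at $z'$. By the chain rule, those jets are polynomials in a vector $\eta$ that lists $z$, $z'$, and the $(m+1)$-jets of the function nodes at their evaluation points. Each node is evaluated at most twice, so $\eta$ has dimension
$$
K\le2T+2s\binom{m+T}{T-1}.
$$
Treat the entries of $\eta$ as free parameters. Let $E\subset\mathbb R^K$ be the open set on which $z\ne z'$ lie in $I_0$ and the derivative matrices of $H$ at $z'$ and $\tilde H$ at $z$ are nonsingular. On $E$, define the jet of $\Phi$ to have value $z'$, with its other coefficients given by formal inversion and composition. The $m$-jets of $\Phi$ and $W$ are then smooth functions of $\eta\in E$.

An $m$-jet in $T$ variables has
$$
N=\binom{m+T}{T}=\frac{m+1}{T}\binom{m+T}{T-1}
$$
entries. Choose $m$ so large that $N>K$.

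*Step 3: transversality.* Condition on the $\theta_\alpha$ with $|\alpha|>2m+1$, and collect the rest in $\vartheta\in\mathbb R^d$. The normalizing constant of $f_\theta$ cancels in (A1). Taking $m$-jets at $z$ therefore gives
$$
A(\eta)\vartheta=c(\eta),\tag{A2}
$$
with $A$ and $c$ smooth on $E$. Here $A(\eta)\vartheta$ is the $m$-jet at $z$ of $F\circ v-F\circ v\circ\Phi$, where $F$ is the polynomial with coefficients $\vartheta$.

The matrix $A(\eta)$ has rank $N$. Indeed, choose $t$ with $z_t\ne z_t'$ and take
$$
F(x)=(x_t-\tanh z_t')^{m+1}Q(x),\qquad\deg Q\le m.
$$
The $m$-jet of $F\circ v\circ\Phi$ at $z$ is zero. The $m$-jet of $F\circ v$ at $z$ can be prescribed freely through $Q$, because $v$ is a local diffeomorphism and the first factor is nonzero at $v(z)$.

By the implicit function theorem, the solutions $(\eta,\vartheta)$ of (A2), if any, form a manifold of dimension $K+d-N<d$. Its projection onto $\mathbb R^d$ is Lebesgue null.

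The set of full sequences $\theta$ for which (A2) has a solution is measurable. It is the projection of a closed subset of the product of $E$ and the compact range of $\theta$, and so is $\sigma$-compact. By Fubini's theorem it has probability zero. A countable union over tree shapes shows that $H$ is identified for almost every $\theta$.

Finally, $U$ in (2) has the law of $Y(0)$ given $G$. Thus $(\beta_t)_{t\le T}=\mathbb E[H(U)-U]$ is identified, and (1) completes the proof. ∎

### A1.4 Proofs of the results in Section 5

Under Assumption 6, each $R_{gt}'$ is continuous and positive on $[0,1]$. Hence $h_t$ is a $C^1$ diffeomorphism of $[0,1]$, and $k_0$, $k_1$, and $\omega$ are continuous and positive on the closed square. By Assumption 4,
$$
P(\ell_1\circ H-\ell_0)=0.\tag{A3}
$$

**Lemma A2.** The operator $B$ has closed range. If (6) holds, then $\chi$ exists and $P(\omega\chi)=B\delta^\circ$ for some $\delta^\circ$.

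*Proof.* Let $e_t=(\partial_t\ell_1)\circ H$, and let $\bar e_t$ be $e_t$ minus its integral over the other coordinate. Then $B$ differs from $\delta\mapsto\delta_1\bar e_1+\delta_2\bar e_2$ by integral operators with continuous kernels. It follows that $B^*B$ is a compact operator plus multiplication by
$$
\Big(\int\bar e_1^2\,du_2,\ \int\bar e_2^2\,du_1\Big).
$$
Both multipliers are continuous. They are positive because $\partial_2e_1=(\gamma_1\circ H)h_2'$ and $\partial_1e_2=(\gamma_1\circ H)h_1'$ do not vanish identically on the relevant segments. Thus $B^*B$ is Fredholm, $B$ has closed range, and $\operatorname{ran}B^*=(\ker B)^\perp$.

Since $B^*=B^*P$, condition (6) makes $\{x:Px=x,\ B^*x=w\}$ a nonempty closed affine set, so $\chi$ exists. Minimality makes $\omega\chi$ orthogonal to $\ker B^*\cap\operatorname{ran}P$. Hence $P(\omega\chi)\in(\ker B^*)^\perp=\operatorname{ran}B$. ∎

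*Proof of Proposition 4.* Write $\Psi(H)=\beta_2(H)-\beta_1(H)$, and let $F_{1t}$ be the distribution function of $f_{1t}$. Up to a constant that does not depend on $H$,
$$
\beta_t(H)=\int_0^1\{\pi_0f_{0t}h_t+\pi_1F_{1t}\circ h_t\}.
$$
Since $f_{1t}$ is Lipschitz, whenever $H+\delta$ is a coordinatewise map,
$$
\Psi(H+\delta)=\tau_{\rm cm}+\langle w,\delta\rangle+O(\|\delta\|_\infty^2).\tag{A4}
$$

*Step 1: preliminary estimates.* Let
$$
r=\max_g\{\|\hat\ell_g-\ell_g\|_{C^2}+|\hat\pi_g-\pi_g|\}=o_p(n^{-1/4}).
$$
Then $\|\hat R_{gt}-R_{gt}\|_{C^1}=O_p(r)$. With probability tending to one, $\hat H$ is therefore a coordinatewise map. The error $\hat\delta=\hat H-H$ is uniformly $O_p(r)$, and $\hat h_t'\to h_t'$ uniformly in probability. It follows that $\|\hat B-B\|+\|\hat w-w\|=O_p(r)$ and that $\hat k_g$ and $\hat\omega$ are uniformly consistent.

Write $\|x\|_\omega^2=\int x^2\omega$. The criterion defining $\hat\chi$, evaluated at $\chi$, equals $n^{-1/2}\{\|\chi\|_\omega^2+o_p(1)\}$. Its value at $\hat\chi$ is no larger, so
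$$
\|\hat\chi\|_\omega^2\le\|\chi\|_\omega^2+o_p(1),\qquad\|B^*\hat\chi-w\|=O_p(n^{-1/4}).\tag{A5}
$$
By Lemma A2, $\langle\hat\chi-\chi,\omega\chi\rangle=\langle B^*\hat\chi-w,\delta^\circ\rangle=o_p(1)$. Hence
$$
\|\hat\chi-\chi\|_\omega^2=\|\hat\chi\|_\omega^2-\|\chi\|_\omega^2-2\langle\hat\chi-\chi,\omega\chi\rangle=o_p(1).
$$

*Step 2: bias.* Take expectations over a new unit, holding the training half fixed. The last term of $\hat\psi$ has mean
$$
\Big\langle\hat\chi,\ \frac{\pi_0}{\hat\pi_0}e^{\ell_0-\hat\ell_0}-\frac{\pi_1}{\hat\pi_1}e^{(\ell_1-\hat\ell_1)\circ\hat H}\Big\rangle
=\big\langle\hat\chi,\ \ell_0-\hat\ell_0-(\ell_1-\hat\ell_1)\circ\hat H\big\rangle+O_p(r^2),
$$
because $\hat\chi$ is orthogonal to constants. Thus
$$
\mathbb E\hat\psi=\Psi(\hat H)-\langle\hat\chi,\ell_1\circ\hat H-\ell_0\rangle+O_p(r^2).
$$
By (A3) and Taylor's theorem, the inner product is $\langle\hat\chi,B\hat\delta\rangle+O_p(r^2)$. Now (A4) and (A5) give
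$$
\mathbb E\hat\psi-\tau_{\rm cm}=\langle w-B^*\hat\chi,\hat\delta\rangle+O_p(r^2)=o_p(n^{-1/2}).
$$

*Step 3: asymptotic normality.* Define
$$
\psi=D+\chi(U)\Big\{\frac{1-G}{k_0(U)}-\frac G{k_1(U)}\Big\}.
$$
The second term has mean zero given $U$ and second moment $\int\chi^2\omega$. Hence $\psi$ has mean $\tau_{\rm cm}$ and variance $\sigma^2$.

The densities of $\hat U$ are uniformly bounded with probability tending to one, and $\hat U\to U$ uniformly. Approximating $\chi$ in $L^2$ by continuous functions and using Step 1 gives $\mathbb E\{\hat\chi(\hat U)-\chi(U)\}^2=o_p(1)$. The constant term in $\hat\psi$ tends to zero by (A3). Therefore $\mathbb E(\hat\psi-\psi)^2=o_p(1)$.

Step 2 and Chebyshev's inequality, applied to each half conditionally on the other, yield
$$
\hat\tau_{\rm cm}=n^{-1}\sum_{i=1}^n\psi_i+o_p(n^{-1/2}).
$$
Normality and consistency of the sample variance follow.

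*Step 4: the variance bound.* Let $L_g=\log(\pi_gf_g)$. Choose a smooth function $\phi$, a smooth additive function $a$, and smooth $\delta_1,\delta_2$ with compact support in $(0,1)$. For small $s$, put $H_s=H+s\delta$ and
$$
L_{1,s}=L_1+s\phi-c_s,\qquad L_{0,s}=L_0+P[(L_1+s\phi)\circ H_s-L_1\circ H]+sa-c_s,
$$
where $c_s$ normalizes the joint density. Then $P(L_{1,s}\circ H_s-L_{0,s})=0$. By Lemma A1, this is a submodel of Assumptions 1–4 with effect map $H_s$, and both periods remain informative for small $s$.

The log densities are continuously differentiable in $s$ with bounded derivatives. The score at $s=0$ is
$$
S=\phi(H(U))+(1-G)(B\delta+\tilde a)(U)-\text{constant},
$$
where $\tilde a=a-(I-P)(\phi\circ H)$ is additive. By (A4), the derivative of $\tau_{\rm cm}$ along the submodel is $\mathbb E[DS]+\langle w,\delta\rangle$.

Suppose (6) holds. Then
$$
\mathbb E[\psi S]=\mathbb E[DS]+\langle\chi,B\delta+\tilde a\rangle=\mathbb E[DS]+\langle w,\delta\rangle,
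$$
so $\psi-\tau_{\rm cm}$ is a gradient. The scores form a linear space. Its closure contains every centered square-integrable function $S(G,U)$ with $P\{S(0,\cdot)-S(1,\cdot)\}\in\operatorname{ran}B$. For $\psi$, this projection is $P(\omega\chi)=B\delta^\circ$, so $\psi-\tau_{\rm cm}$ lies in the closure. The variance of such a gradient is a lower bound for regular estimators, by the convolution theorem (van der Vaart, 1998, Theorem 25.20). This proves (i).

Suppose (6) fails. Choose $\delta$ with $B\delta=0$ and $\langle w,\delta\rangle=1$. Approximate it in $L^2$ by smooth compactly supported pairs, and take $\phi=a=0$. The scores tend to zero in $L^2$, while the derivatives of $\tau_{\rm cm}$ tend to one. The Cramér–Rao bounds of these submodels diverge, which proves (ii).

*Step 5: genericity.* By (A3), $h_t'e_t-\partial_t\ell_0$ depends only on $u_t$. Hence
$$
B\delta=P[\xi_1\partial_1\ell_0+\xi_2\partial_2\ell_0],\qquad \xi_t=\delta_t/h_t',
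$$
and injectivity depends only on $\ell_0$.

Fix a grid of six distinct values of $x=u_1$ and six distinct values of $y=u_2$. For a function $\ell$, let $C_\ell$ map the twelve grid values of $(\xi_1,\xi_2)$ to the doubly centered $6\times6$ array of $\xi_1\partial_1\ell+\xi_2\partial_2\ell$. We claim that $C_q$ is injective. Suppose that
$$
\xi_1(x)\,y+2x\xi_1(x)\,y^3+x\,\xi_2(y)+3x^2\,y^2\xi_2(y)
$$
is additive on the grid. Monomials of degree at most five are linearly independent on six points.

Reducing modulo $\operatorname{span}(1,x,x^2)$ in the first variable shows that $\xi_1$ and $x\xi_1$ lie in that span. So $\xi_1=a+bx$. Likewise, $\xi_2$ and $y^2\xi_2$ lie in $\operatorname{span}(1,y,y^3)$, so $\xi_2=cy$. The nonadditive terms of the display are now
$$
(b+c)xy+2axy^3+(2b+3c)x^2y^3 .
$$
Their coefficients must vanish, which forces $a=b=c=0$ and proves the claim.

Consequently, the Gram determinant of $C_{\ell_0}+\theta C_q$ is a nonzero polynomial in $\theta$ for every grid. By Fubini's theorem, for almost every $\theta$ this matrix is injective for almost every grid. For such $\theta$, suppose $B\delta=0$. The values of $(\xi_1,\xi_2)$ then lie in the kernel of the matrix for almost every grid, so $\delta=0$ almost everywhere. This proves (iii). ∎

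### A1.5 Proof of the result in Section 6

*Proof of Corollary 1.* The argument for Proposition 1(ii), applied to the pre-event vector, gives $R_{1t}\circ h_t=R_{0t}$ for $t<T$. Rank invariance then gives $V_t^-=R_{0t}(U_t^-)$ in both groups. Each $R_{0t}$ is strictly increasing, so $V^-$ and $U^-$ generate the same $\sigma$-field. Positivity of the densities gives $0<\mathbb P(G=1\mid U^-)<1$. Therefore
$$
\mathbb E[\Delta Y\mid G=g,V^-]=\mathbb E[\Delta Y(g,1)\mid U^-].
$$
Averaging the difference between $g=1$ and $g=0$ gives $\beta_{\rm post}-\beta_{\rm pre}$, which equals $\tau_{\rm cm}$ by (1). ∎
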